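\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
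\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Lambda invariants and supersingular curves]{Lambda invariants at CM points via supersingular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 14L05}

\begin{abstract}
Yang, Yin and Yu factored the norm of $\lambda(\frac{d_1+\sqrt{d_1}}2)-\lambda(\frac{d_2+\sqrt{d_2}}2)$ for coprime fundamental discriminants, using Borcherds products, the big CM value formula and $2$-adic Whittaker functions. We give a short proof of all five cases of their formula by counting supersingular elliptic curves with two given endomorphisms. The level structure enters the count only through a computation with $2\times2$ matrices over $\F_2$. On the way we reprove their integrality theorem.
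\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Gross and Zagier \cite{GZ}, the norm of a difference of two singular moduli is an explicit product of small primes. Yang, Yin and Yu \cite{YYY} found the analogue for the Hauptmodul
\begin{equation}\label{eq:lambda}
\lambda(z)=-\frac1{16}q^{-\frac12}\prod_{r\ge1}\Big(\frac{1-q^{r-\frac12}}{1+q^r}\Big)^8,\qquad q=e^{2\pi iz},
\end{equation}
of $X(2)$, which is related to the $j$-invariant by
\begin{equation}\label{eq:j}
j\,\lambda^2(1-\lambda)^2=2^8(1-\lambda+\lambda^2)^3.
\end{equation}
Their formula has five cases and a parity condition, all of which come out of long $2$-adic calculations with Eisenstein series. Can one see them directly on elliptic curves? We show that one can, and that this gives a short proof.

Let $d_1,d_2<0$ be coprime fundamental discriminants. Put $\tau_i=\frac{d_i+\sqrt{d_i}}2$, and let $k_i=\Q(\sqrt{d_i})$ have class number $h_i$ and contain $w_i$ roots of unity. Put $D=d_1d_2$, $F=\Q(\sqrt D)$ and $E=k_1k_2$. For a fractional ideal $\fa$ of $F$, let $\rho(\fa)$ count the integral ideals of $E$ of relative norm $\fa$, and set
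$$
\Phi(\fa)=\sum_{\fp\text{ inert in }E/F}\frac{1+\ord_\fp(\fa)}2\,\rho(\fa\fp)\log\norm(\fp).
$$
The letter $t$ always denotes an element $t=\frac{m+\sqrt D}2\in\OO_F$ with $|m|<\sqrt D$. We write $\sum'$ for a sum over those $t$ for which the integer
$$
c(t)=\frac{d_1^2+d_2^2-d_1-d_2}4-\frac{m+D}2
$$
is even. When $D\equiv1\pmod 8$, let $\fp_t$ be the prime of $F$ above $2$ that divides $t$.

\begin{theorem}[{\cite[Theorem 1.4]{YYY}}]\label{thm:main}
Let $\RR$ be the norm of $\lambda(\tau_1)-\lambda(\tau_2)$ from $\Q(\lambda(\tau_1),\lambda(\tau_2))$ to $\Q$.
\begin{enumerate}
\item If $d_1\equiv d_2\equiv5\pmod8$, then
$$\log|\RR|=6\sump_t\Big(\Phi(t\fp_t^{-2})+\frac13\rho(t\fp_t^{-1})\log2\Big).$$
\item If $d_1\equiv5\pmod8$ and $4\mid d_2$, then
$$\log|\RR|=\sump_t\Phi(t).$$
\item If $d_1\equiv1\pmod8$ and $d_2\equiv5\pmod8$, then
$$\log|\RR|=2\sump_t\Phi(t).$$
\item If $d_1\equiv1\pmod8$ and $4\mid d_2$, then
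$$\log|\RR|=\frac12\sump_t\Phi(t)+2^3\frac{h_1h_2}{w_1w_2}\log2.$$
\item If $d_1\equiv d_2\equiv1\pmod8$, then
$$\log|\RR|=2\sump_t\Phi(t\fp_t^{-2})+2^5\frac{h_1h_2}{w_1w_2}\log2.$$
\end{enumerate}
\end{theorem}

We refer to these as cases (1)--(5). In case (1) we have corrected a misprint. The statement in \cite{YYY} has $\ord_{\fp_t}(t\fp_t^{-2})$, where Proposition 4.9 of that paper, from which it is derived, has $\ord_{\fp}(t\fp_t^{-2})$. For $(d_1,d_2)=(-3,-19)$ the misprint would give $2^{14}3^3$ in place of the true value $2^{14}3^6$.

The part of the proof that concerns a single discriminant also gives the integrality theorem \cite[Theorem 1.1]{YYY}, in the following form.

\begin{theorem}\label{thm:unit}
For a fundamental discriminant $d<0$, the number $\lambda_0=\lambda(\frac{d+\sqrt d}2)$ is an algebraic integer, and the following numbers are units:
\begin{enumerate}
\item $\lambda_0$ and $1-\lambda_0$, if $d\equiv5\pmod8$;
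\item $\lambda_0$ and $(1-\lambda_0)/2$, if $d\equiv4\pmod8$;
\item $\lambda_0/2$ and $1-\lambda_0$, if $d\equiv0\pmod8$;
\item $\lambda_0(1-\lambda_0)/16$, if $d\equiv1\pmod8$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. A congruence modulo an odd prime between conjugates of $\lambda(\tau_1)$ and $\lambda(\tau_2)$ produces a supersingular curve, endomorphisms $x_1,x_2$ induced by $\tau_1,\tau_2$, and a point $P$ of order two with $x_1P=x_2P$. The pair $x_1,x_2$ determines $t$, and
$$
c(t)=\deg(x_1-x_2).
$$
This explains the parity condition, and the five cases come from counting the points $P$. The curves are counted by their Tate modules, one prime at a time. Every prime is unramified in $k_1$ or in $k_2$, and we always compute relative to that field. Each local computation then takes a few lines.

The general strategy is that of the algebraic proof in \cite{GZ}, which was extended by Dorman \cite{Do} and refined by Howard and Yang \cite{HY}; see also the thesis \cite{Wa}, which reviews it alongside the $\lambda$-function. Counting locally in the quaternion algebra generated by two quadratic orders is an idea of Gross, Kohnen and Zagier \cite[Chapter I]{GKZ}. The closest earlier work is that of Tsai and Ye \cite{TY}. They use arithmetic intersections to reprove the formula of Roskam \cite{Ro} and of Yang and Yin \cite{YY} for $-16/(\lambda(1-\lambda))$, which amounts to case (5). Their point count is read off from coefficients of Eisenstein series through local Whittaker functions, and their multiplicities rest on a theorem of Gross \cite{Gr}.

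Here both the count and the multiplicities are proved directly. We use no result of \cite{YYY}, no Eisenstein series, and no form of the Gross--Zagier formula. Beyond the classical theory of elliptic curves and complex multiplication, we need only the three standard facts recalled in Section \ref{ss:review}.

Section \ref{sec:cm} describes the conjugates of $\lambda_0$ and their valuations, and proves Theorem \ref{thm:unit}. Section \ref{sec:ss} counts curves with two CM structures and finds their multiplicities. Section \ref{sec:proof} adds the point $P$ and proves Theorem \ref{thm:main}. The appendix lists one example for each case.

\section{The conjugates and the integrality of the CM values of $\lambda$}\label{sec:cm}

Let $d<0$ be a fundamental discriminant, $\tau=\frac{d+\sqrt d}2$, $\OO=\Z[\tau]$ and $\lambda_0=\lambda(\tau)$. Let $k=\Q(\sqrt d)$ have class number $h$ and contain $w$ roots of unity. A \emph{CM structure of discriminant $d$} on an elliptic curve is an endomorphism $x$ satisfying the minimal equation of $\tau$,
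$$
x^2-dx+\tfrac{d^2-d}4=0.
$$

Let $\Omega$ be an algebraically closed field of characteristic $\neq2$. An elliptic curve over $\Omega$ with a basis $P,Q$ of its $2$-torsion is isomorphic to
$$
A_\lambda:\ Y^2=X(X-1)(X-\lambda),\qquad P=(\lambda,0),\quad Q=(1,0),
$$
for a unique $\lambda\ne0,1$, and the isomorphism is unique up to sign. For $\C/(\Z+\Z z)$ with $P=\frac12$ and $Q=\frac z2$, the parameter is
$$
\frac{\wp(P)-\wp(P+Q)}{\wp(Q)-\wp(P+Q)}=-\frac{\vartheta_4^4}{\vartheta_2^4},
$$
which is the function \eqref{eq:lambda}. In particular $\lambda(z+1)=1-\lambda(z)$. Define
$$
Z_d(\Omega)=\{(\lambda,x):\ x\text{ is a CM structure of discriminant $d$ on }A_\lambda,\ xP=Q\}.
$$
This is also the set of isomorphism classes of $(A,x,P)$ such that $P,xP$ is a basis of $A[2]$. Put $\delta(d)=1$ for odd $d$ and $\delta(d)=2$ for even $d$.

\begin{lemma}\label{lem:orbit}
The number $\lambda_0$ lies in the ray class field $H$ of $k$ of modulus $2$, and $(\lambda,x)\mapsto\lambda$ maps $Z_d(\Qb)$ onto the set of its conjugates over $\Q$, with fibres of size $\delta(d)$. If $d\not\equiv5\pmod8$, there are $4h/w$ conjugates. If $d\equiv5\pmod8$, the conjugates are all the $\lambda$ for which $A_\lambda$ has CM by $\OO$.
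\end{lemma}

\begin{proof}
The elements of $Z_d(\Qb)=Z_d(\C)$ for which $x$ acts by $\tau$ on the tangent space are the $(\C/\fa^{-1},\tau,\frac12)$, with $\fa$ running over the ray classes modulo $2$. By the main theorem of complex multiplication \cite[Theorem 5.4]{Sh}, an element of $\Gal(\Qb/k)$ that restricts on $H$ to the Artin symbol of $\fb$ acts by $\fa\mapsto\fa\fb$. Complex conjugation exchanges these elements with the remaining ones. So $Z_d(\Qb)$ is the Galois orbit of $(\lambda_0,\tau)$, we have $\lambda_0\in H$, and
$$
|Z_d(\Qb)|=2[H:k]=\frac{4h}w\,|(\OO/2\OO)^\times|.
$$
The only other CM structure of discriminant $d$ on $A_\lambda$ is $d-x$, and $(d-x)P=xP+dP$. This gives the size of the fibres. If $d\not\equiv5\pmod8$, then $|(\OO/2\OO)^\times|=\delta(d)$, which gives the number of conjugates. If $d\equiv5\pmod8$, a CM structure $x$ has no eigenvector in $A_\lambda[2]$, so one of $x$ and $d-x$ sends $P$ to $Q$.
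\end{proof}

The next argument is a variant of the one in \cite[Lemma 4.1]{YYY}.

\begin{lemma}\label{lem:res}
One has $\RR=\prod(\lambda_1-\lambda_2)$, where $\lambda_1$ and $\lambda_2$ run independently over the conjugates of $\lambda(\tau_1)$ and $\lambda(\tau_2)$.
\end{lemma}

\begin{proof}
The ray class fields $H_1,H_2$ of modulus $2$ are Galois over $\Q$, so it suffices to show that $M=H_1\cap H_2$ is $\Q$. We may assume that $d_1$ is odd. As $(d_1,d_2)=1$, no odd prime ramifies in $M$. Hence $k_1\not\subset M$, and $\Gal(M/\Q)\cong\Gal(Mk_1/k_1)$ is abelian. By the Kronecker--Weber theorem, $M$ has $2$-power degree and is totally ramified at $2$. But the ramification index of $2$ in $H_1$ divides $[H_1:k_1]/h_1$, which is $1$ or $3$. So $M=\Q$.
\end{proof}

We find the valuations of $\lambda_0$ by the classical method for quotients of the discriminant function $\Delta$ (compare \cite[Chapter 12]{La}).

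\begin{proposition}\label{prop:val}
Let $v$ be a valuation of $\Qb$ with $v(2)=1$. Then the pair $(v(\lambda_0),v(1-\lambda_0))$ is given by the last column of the table below.
\end{proposition}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$d \bmod 8$ & $(s_P,s_Q,s_{P+Q})$ & $(v(\lambda_0),v(1-\lambda_0))$\\
\hline
$5$ & $(\frac13,\frac13,\frac13)$ & $(0,0)$\\
$4$ & $(\frac14,\frac14,\frac12)$ & $(0,1)$\\
$0$ & $(\frac14,\frac12,\frac14)$ & $(1,0)$\\
$1$ & $(0,1,0)$ or $(0,0,1)$ & $(4,0)$ or $(0,4)$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
Every curve isogenous to $A=\C/\OO$ has a model over $\Qb$ with good reduction at $v$. For an isogeny $\phi$ between such curves, let $s(\phi)\ge0$ be the valuation of its derivative in these models. Then $s$ is additive under composition, and $s(\phi)+s(\hat\phi)=v(\deg\phi)$. So $s$ vanishes on isogenies of odd degree.

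For a point $T\in A$ of order two, put $s_T=s(A\to A/\langle T\rangle)$ and $\omega_T=\Delta(\OO+\Z T)/\Delta(\OO)$. Good models have unit discriminant and $\Delta$ has weight $12$, so $v(\omega_T)=12s_T$. For $P=\frac12$ and $Q=\frac\tau2$, the product formula for $\Delta$ gives
$$
\omega_P=2^{12}q\prod_{r\ge1}(1+q^r)^{24},\qquad \omega_Q=q^{-\frac12}\prod_{r\ge1}(1-q^{r-\frac12})^{24},
$$
and $\omega_{P+Q}$ is obtained from $\omega_Q$ by changing the sign of $q^{1/2}$. Thus $\lambda_0^3=-\omega_Q/\omega_P$, $(1-\lambda_0)^3=-\omega_{P+Q}/\omega_P$ and $\omega_P\omega_Q\omega_{P+Q}=-2^{12}$. Hence
\begin{equation}\label{eq:s}
v(\lambda_0)=4(s_Q-s_P),\quad v(1-\lambda_0)=4(s_{P+Q}-s_P),\quad s_P+s_Q+s_{P+Q}=1.
\end{equation}

Write $T=\alpha P$ with $\alpha\in\{1,\tau,1+\tau\}$. If $\alpha$ has odd norm, it induces an isogeny $A/\langle P\rangle\to A/\langle T\rangle$ of odd degree, so $s_T=s_P$. Otherwise $\langle T\rangle=A[\fb]$ for an ideal $\fb$ of norm $2$. An element $\beta\in\fb$ whose norm is twice an odd number is then the composite of $A\to A/\langle T\rangle$ with an isogeny of odd degree, so $s_T=v(\beta)=v(\fb)$. This second possibility never occurs if $d\equiv5\pmod8$. If $d\equiv4$ or $0\pmod 8$, it occurs only for $P+Q$ or only for $Q$, respectively, and $v(\fb)=\frac12$. If $d\equiv1\pmod8$, it occurs for both, with the two different primes above $2$. The table now follows from \eqref{eq:s}.
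\end{proof}

{\bf Proof of Theorem \ref{thm:unit}}: Both $\lambda_0$ and $1-\lambda_0$ are roots of \eqref{eq:j} with $j=j(\tau)$. This equation has integral coefficients, and its leading and constant coefficients are $2^8$. So both numbers are units at all odd primes. Proposition \ref{prop:val} handles the primes above $2$. \qed

\section{Supersingular curves with two CM structures}\label{sec:ss}

Fix a prime $p$, possibly $2$. Let $W\subset\C_p$ be the ring of Witt vectors of $\Fb$, let $v$ be the valuation of $\C_p$ with $v(p)=1$, and embed $\Qb$ in $\C_p$. Everything in this section is symmetric in $d_1$ and $d_2$.

\subsection{Review of supersingular curves and their deformations}\label{ss:review}

Deformations are taken over Artinian local $W$-algebras with residue field $\Fb$. We use the following facts.

\begin{enumerate}
\item[(D)] (Deuring; see \cite{De} and \cite[Chapter 42]{Vo}.) An ordinary elliptic curve over $\Fb$ has a quadratic field as its endomorphism algebra. The supersingular curves $A$ are all isogenous, and $\End(A)$ is a maximal order in the quaternion algebra ramified exactly at $p$ and $\infty$. Its completion at $\ell\ne p$ is $\End(T_\ell A)$, and its completion at $p$ is the endomorphism ring of the formal group of $A$.

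\item[(ST)] (Serre--Tate; see \cite[\S1]{Ka}.) Passing to formal groups is an equivalence between deformations of a supersingular curve and deformations of its formal group. An endomorphism of the curve lifts if and only if it lifts on the formal group. On either side, lifts of endomorphisms are unique when they exist.

\item[(LT)] (Lubin--Tate, Drinfeld; see \cite{LT} and \cite[Propositions 1.7 and 4.2]{Dr}.) Let $\fo$ be the ring of integers of a quadratic extension of $\Q_p$, with uniformizer $\pi$, and let $\breve\fo$ be the completion of its maximal unramified extension. A formal $\fo$-module over $\Fb$ whose formal group has height two has exactly one deformation over each Artinian local $\breve\fo$-algebra with residue field $\Fb$. In a suitable coordinate, the resulting lift to $\breve\fo$ is the Lubin--Tate module with $[\pi](X)=\pi X+X^{|\fo/\pi|}$.
\end{enumerate}

The universal deformation ring of an elliptic curve $A$ over $\Fb$ is a power series ring $W[[u]]$. So each $u\in\C_p$ with $v(u)>0$ is the parameter of a lift of $A$. The next lemma is a standard form of Deuring's lifting theorem.

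\begin{lemma}\label{lem:lift}
Let $x$ be a CM structure of discriminant $d$ on a supersingular curve $A$. The locus in the universal deformation to which $x$ lifts is defined by a monic polynomial $g_x\in W[u]$ with distinct roots, all of positive valuation. If $p\nmid d$, then $g_x$ is linear.
\end{lemma}

\begin{proof}
By (D), $\fo=\Z_p[x]$ is the ring of integers of a quadratic extension of $\Q_p$. For a deformation of $(A,x)$ over $S$, the action of $\fo$ on the Lie algebra makes $S$ an $\breve\fo$-algebra. By (ST) and (LT), this identifies deformations of $(A,x)$ with $W$-algebra maps $\breve\fo\to S$. Forgetting $x$ gives a map $W[[u]]\to\breve\fo$. It is injective on tangent spaces, since lifts of $x$ are unique, and hence it is surjective. Its kernel is generated by the minimal polynomial $g_x$ of the image of $u$. If $p\nmid d$, then $\breve\fo=W$.
\end{proof}

\subsection{The quaternion algebra attached to $t$}

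For $t=\frac{m+\sqrt D}2$ put $N=\frac{D-m^2}4$, a positive integer. Let $B_t$ be the $\Q$-algebra with generators $y_1,y_2$ and relations
\begin{equation}\label{eq:B}
y_1^2=d_1,\qquad y_2^2=d_2,\qquad y_1y_2+y_2y_1=-2m,
\end{equation}
and put $x_i=\frac{d_i+y_i}2$. With $a=\frac12(d_2-\frac m{d_1}y_1)$ and $b=\frac12(y_2+\frac m{d_1}y_1)$ we have
\begin{equation}\label{eq:ab}
x_2=a+b,\qquad by_1=-y_1b,\qquad b^2=N/d_1.
\end{equation}
So $B_t$ is the definite quaternion algebra $(d_1,N/d_1)$. The element $a\in\Q(x_1)$ has trace $d_2$ and norm $\frac{d_2^2-d_2}4+\frac N{d_1}$. Therefore
\begin{equation}\label{eq:a}
a\in\Z_\ell[x_1]\quad\text{for every prime }\ell\nmid d_1.
\end{equation}
Moreover, the reduced norm of $x_1-x_2$ is
\begin{equation}\label{eq:c}
\nrd(x_1-x_2)=\tfrac14\big((d_1-d_2)^2-(y_1-y_2)^2\big)=c(t).
\end{equation}

Let $\Diff(t)$ be the set of finite primes that ramify in $B_t$. For $\ell\notin\Diff(t)$, identify $B_t\otimes\Q_\ell$ with $M_2(\Q_\ell)$. Let $\mathcal L_\ell(t)$ be the set of homothety classes of lattices in $\Q_\ell^2$ stable under $x_1$ and $x_2$, and put $r_\ell(t)=|\mathcal L_\ell(t)|$.

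\begin{lemma}\label{lem:local}
Let $\ell$ be a prime, let $\nu=\ord_\ell N$, and choose $i$ with $\ell\nmid d_i$.
\begin{enumerate}
\item If $\ell$ splits in $k_i$, then $\ell\notin\Diff(t)$ and $r_\ell(t)=\nu+1$.
\item If $\ell$ is inert in $k_i$, then $\ell\notin\Diff(t)$ exactly when $\nu$ is even, and then $r_\ell(t)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $i=1$. By \eqref{eq:a}, an $x_1$-stable lattice is $x_2$-stable if and only if it is $b$-stable.

(1) Here $\Z_\ell[x_1]\cong\Z_\ell^2$, so $B_t$ splits at $\ell$, and we may take $\Z_\ell[x_1]$ to be the integral diagonal matrices. Then $b=\mat0{b'}{b''}0$ with $b'b''=N/d_1$. The $x_1$-stable classes are those of $\Z_\ell\oplus\ell^r\Z_\ell$ for $r\in\Z$. Passing to the obvious basis of this lattice replaces $(b',b'')$ by $(\ell^rb',\ell^{-r}b'')$. So there is exactly one class in $\mathcal L_\ell(t)$ for each of the possibilities
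\begin{equation}\label{eq:path}
(\ord_\ell b',\ord_\ell b'')=(e,\nu-e),\qquad 0\le e\le\nu.
\end{equation}

(2) The norms from the unramified extension $\Q_\ell(x_1)$ are the elements of even valuation, which proves the first claim. If $\nu$ is even, then $\Q_\ell^2$ is a line over $\Q_\ell(x_1)$, so the $x_1$-stable lattices are the multiples $\ell^r\Lambda$ of a single one. The lattice $b\Lambda$ is among them, and $b^2\Lambda=\ell^\nu\Lambda$. Hence $b\Lambda=\ell^{\nu/2}\Lambda\subset\Lambda$.
\end{proof}

These numbers are the local factors of $\rho$. Indeed $\OO_F=\Z[t]$, so $\OO_F/t\OO_F=\Z/N\Z$. Each prime $\ell\mid N$ therefore lies below exactly one prime $\fl$ dividing $t$, and $\norm(\fl)=\ell$ and $\ord_\fl t=\ord_\ell N$. For $\ell\nmid d_i$, the prime $\fl$ is split or inert in $E=F(\sqrt{d_i})$ according as $\ell$ is split or inert in $k_i$. Now $\rho$ is multiplicative. For $\nu\ge0$, the value $\rho(\fl^\nu)$ is $\nu+1$ if $\fl$ is split, and is $1$ or $0$ for $\nu$ even or odd if $\fl$ is inert. So for a prime $\fp$ above $p$ that is inert in $E$,
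\begin{equation}\label{eq:rho}
\rho(t\fp)=\begin{cases}\prod_{\ell\ne p}r_\ell(t)&\text{if }\fp\mid t\text{ and }\Diff(t)=\{p\},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Counting the curves}

A \emph{triple} $(A,x_1,x_2)$ is an elliptic curve over $\Fb$ with CM structures of discriminants $d_1$ and $d_2$. It has \emph{type $t$} if the elements $y_i=2x_i-d_i$ satisfy \eqref{eq:B}.

\begin{proposition}\label{prop:count}
Every triple is supersingular, has automorphism group $\{\pm1\}$, and has a unique type $t$, which satisfies $\Diff(t)=\{p\}$. Conversely, if $\Diff(t)=\{p\}$, then $A\mapsto(T_\ell A)_{\ell\ne p}$ maps the isomorphism classes of triples of type $t$ two-to-one onto $\prod_{\ell\ne p}\mathcal L_\ell(t)$.
\end{proposition}

\begin{proof}
The algebra $\End(A)\otimes\Q$ contains two different quadratic fields, so $A$ is supersingular. The $y_i$ have trace zero, so \eqref{eq:B} holds for a unique $m\in\Q$. Since $\deg(x_1-x_2)$ is an integer, the computation \eqref{eq:c} shows that $m\in D+2\Z$. The Cauchy--Schwarz inequality gives $m^2\le D$, and $D$ is not a square. Thus the triple has a type $t$, and $B_t=\End(A)\otimes\Q$. It follows that $\Diff(t)=\{p\}$, and that automorphisms of the triple are central, hence $\pm1$.

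Conversely, let $\Diff(t)=\{p\}$. Fix a supersingular curve $A'$ and identify $\End(A')\otimes\Q$ with $B_t$. By (D) and the Skolem--Noether theorem, each triple of type $t$ admits a quasi-isogeny $\phi:A'\to A$ compatible with $x_1$ and $x_2$, unique up to $\Q^\times$. A supersingular curve has exactly one subgroup scheme of each $p$-power order. So arbitrary pairs $(A,\phi)$ are classified by the integer $\ord_p\deg\phi$ and the lattices $\phi^{-1}(T_\ell A)$ for $\ell\ne p$, the only constraint being that almost all of these equal $T_\ell A'$. Modulo $\Q^\times$, what remains is the parity of the integer and the homothety classes of the lattices. Finally, the $x_i$ are endomorphisms of $A$ exactly when they preserve the lattices. There is no condition at $p$, because the maximal order of the division algebra $B_t\otimes\Q_p$ contains every integral element.
\end{proof}

\subsection{The multiplicity}

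The next result is the unramified case of Gross's formula \cite[Proposition 3.3]{Gr}. This case is all we need, even for $p\mid D$, and it can be read off from one coefficient of a power series.

\begin{proposition}\label{prop:mult}
Let $(A,x_1,x_2)$ be a triple of type $t$, and let $u_i$ run over the roots of $g_{x_i}$. Then
$$
\sum_{u_1,u_2}v(u_1-u_2)=\frac{1+\ord_pN}2.
$$
\end{proposition}

\begin{proof}
By symmetry we may assume $p\nmid d_1$. Then $g_{x_1}=u-u_1$ with $u_1\in W$, and the sum is $v(g_{x_2}(u_1))$. Let $G$ be the formal group over $W$ of the lift with parameter $u_1$. By (ST) and Lemma \ref{lem:lift}, the sum is the largest $e$ such that $x_2$ lifts to $G$ modulo $p^e$.

By (LT) we may take $G$ to be the Lubin--Tate module for $\fo=\Z_p[x_1]$ with $[p](X)=pX+X^{p^2}$. By its construction, the group law has coefficients in $\Z_p$ and agrees with $X+Y$ in degrees below $p^2$, and $[\zeta](X)=\zeta X$ when $\zeta^{p^2-1}=1$. So $\Pi(X)=X^p$ is an endomorphism of $G$ modulo $p$, with $\Pi^2=p$ and $\Pi\alpha=\bar\alpha\Pi$ for $\alpha\in\fo$. By \eqref{eq:ab}, the element $b\Pi^{-1}$ commutes with $\fo$, so it lies in $\fo[1/p]$. Thus
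$$
x_2=a+\varepsilon p^r\Pi,\qquad a\in\fo,\quad\varepsilon\in\fo^\times,\quad 2r+1=\ord_pN.
$$
All of $\fo$ lifts. So we must show that $p^r\Pi$ lifts modulo $p^{r+1}$ but not modulo $p^{r+2}$.

Put $f(X)=[p^r](X^p)$. Then
$$
f(X+_GY)-_Gf(X)-_Gf(Y)=[p^r]\big((X+_GY)^p-_GX^p-_GY^p\big).
$$
The argument on the right is divisible by $p$, and $[p]$ takes multiples of $p^e$ to multiples of $p^{e+1}$ for $e\ge1$. So $f$ is an endomorphism modulo $p^{r+1}$ lifting $p^r\Pi$. Its coefficient of $X^p$ is $p^r$.

A lift modulo $p^{r+2}$ would be congruent to $f$ modulo $p^{r+1}$, by uniqueness. Its coefficient $\gamma$ of $X^p$ would therefore have valuation $r$. But in degree $p$ the homomorphism property reads $\gamma(X+Y)^p\equiv\gamma X^p+\gamma Y^p$. This forces $p\gamma\equiv0\pmod{p^{r+2}}$, a contradiction.
\end{proof}

\section{The valuations of the norm and the proof of the main result}\label{sec:proof}

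From now on $(d_1,d_2)$ is in one of the cases (1)--(5), so $d_1$ is odd. We write $\nu=\ord_2N$. In cases (1) and (5) we have $D\equiv m^2\equiv1\pmod8$, so $\nu\ge1$. In cases (2) and (4) we have $N\equiv\frac{d_2}4+\frac m2\pmod 2$, and hence $c(t)\equiv\frac{d_1-1}4+N\pmod2$. In those two cases also $\nu\le1$, since $2$ ramifies in $F$ and $t\notin2\OO_F$. Therefore
\begin{equation}\label{eq:nu}
\text{if $c(t)$ is even, then $\nu=0$ in case (2) and $\nu=1$ in case (4).}
\end{equation}

\subsection{Counting the points of order two}

Suppose $2\notin\Diff(t)$. Let $\kappa(t)$ be the number of pairs $(\Lambda,P)$, with $\Lambda\in\mathcal L_2(t)$ and $P\in\Lambda/2\Lambda$, such that $x_1P=x_2P$ and $P,x_1P$ is a basis of $\Lambda/2\Lambda$.

\begin{lemma}\label{lem:kappa}
If $c(t)$ is odd, then $\kappa(t)=0$. If $c(t)$ is even, then $\kappa(t)=3,\,1,\,1,\,1,\,\nu-1$ in cases {\rm(1)--(5)}, respectively.
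\end{lemma}

\begin{proof}
By \eqref{eq:c}, $x_1-x_2$ is singular on $\Lambda/2\Lambda$ exactly when $c(t)$ is even. This proves the first claim. Assume now that $c(t)$ is even.

In cases (1)--(3) some $d_i\equiv5\pmod8$. There is only one $\Lambda$, and $x_i$ has no eigenvector modulo $2$. So $\kappa(t)$ is the number of nonzero vectors killed by $x_1-x_2$. In cases (2) and (3), $x_1$ and $x_2$ have different characteristic polynomials modulo $2$, so $x_1-x_2$ has rank one and $\kappa(t)=1$. In case (1) both have order three in $\mathrm{GL}_2(\F_2)$. There are two such matrices, and their difference is the identity. So $x_1\equiv x_2$ and $\kappa(t)=3$.

In cases (4) and (5) we use the bases from the proof of Lemma \ref{lem:local}(1), ordered so that
$$
x_1\equiv\mat1000\pmod2,\qquad x_2=\mat{a'}{b'}{b''}{a''}.
$$
Here $a'$ and $a''$ do not depend on $\Lambda$, and $a'+a''=d_2$. The only possible $P$ is $\binom11$, and $x_1P=x_2P$ means
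$$
(b',b'')\equiv(a'+1,a'')\pmod2.
$$
In case (4) the right side is $(1,0)$ or $(0,1)$. Since $\nu=1$, exactly one of the two classes in \eqref{eq:path} qualifies. In case (5) we have $a'+1\equiv a''$ and $b'b''\equiv0$, so $a''\equiv\det(x_1-x_2)\equiv0$. The condition is then that $b'$ and $b''$ are both even, which holds for $\nu-1$ of the classes in \eqref{eq:path}.
\end{proof}

\subsection{The odd primes}

\begin{proposition}\label{prop:odd}
For an odd prime $p$,
$$
\ord_p\RR=\sump_{\Diff(t)=\{p\}}\frac{2\kappa(t)}{\delta(d_2)}\cdot\frac{1+\ord_pN}2\prod_{\ell\ne2,p}r_\ell(t).
$$
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:orbit} and \ref{lem:res},
\begin{equation}\label{eq:sum}
\delta(d_2)\ord_p\RR=\sum_{Z_{d_1}(\Qb)\times Z_{d_2}(\Qb)}v(\lambda_1-\lambda_2).
\end{equation}
The numbers $\lambda_i$ and $1-\lambda_i$ are units at $v$, so there are reduction maps $Z_{d_i}(\Qb)\to Z_{d_i}(\Fb)$. A term of \eqref{eq:sum} vanishes unless the two reductions have the form $(\xi,x_1)$ and $(\xi,x_2)$ with the same $\xi\in\Fb$. To give such a pair of reductions is to give, up to isomorphism, a triple $(A,x_1,x_2)$ and a point $P$ such that $x_1P=x_2P$ and $P,x_1P$ is a basis of $A[2]=T_2A/2T_2A$. The automorphisms $\pm1$ fix $P$. So by Proposition \ref{prop:count}, the number of such pairs of type $t$ is $2\kappa(t)\prod_{\ell\ne2,p}r_\ell(t)$ if $\Diff(t)=\{p\}$, and is zero otherwise.

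Fix one such pair, and a lift $\tilde\xi\in W$ of $\xi$. Since $A_\xi[2]$ is \'etale, the points $P,Q$ lift uniquely to every deformation, and the Legendre family with $u=\lambda-\tilde\xi$ is the universal deformation of $A_\xi$ (see \cite[\S2.2]{KM}). For the same reason, every lift of $x_i$ still sends $P$ to $Q$. So the elements of $Z_{d_i}(\Qb)=Z_{d_i}(\C_p)$ reducing to $(\xi,x_i)$ correspond bijectively to the roots of $g_{x_i}$. By Proposition \ref{prop:mult}, the pair contributes $(1+\ord_pN)/2$ to \eqref{eq:sum}. Finally, $\kappa(t)=0$ unless $c(t)$ is even.
\end{proof}

\subsection{The prime $2$}

\begin{proposition}\label{prop:two}
One has $\ord_2\RR=0$ in cases {\rm(2)} and {\rm(3)}, $\ord_2\RR=2^3\frac{h_1h_2}{w_1w_2}$ in case {\rm(4)}, and $\ord_2\RR=2^5\frac{h_1h_2}{w_1w_2}$ in case {\rm(5)}.
\end{proposition}

\begin{proof}
As $d_1$ is odd, $\overline{\lambda(\tau_1)}=\lambda(\tau_1-d_1)=1-\lambda(\tau_1)$. So $\lambda_1\mapsto1-\lambda_1$ permutes the conjugates of $\lambda(\tau_1)$. With $\theta_i=\lambda_i(1-\lambda_i)$, Lemma \ref{lem:res} gives
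$$
\RR^2=\prod_{\lambda_1,\lambda_2}(\lambda_1-\lambda_2)(1-\lambda_1-\lambda_2)=\prod_{\lambda_1,\lambda_2}(\theta_1-\theta_2).
$$
By Proposition \ref{prop:val}, the pair $(v(\theta_1),v(\theta_2))$ is $(0,1)$, $(4,0)$, $(4,1)$, $(4,4)$ in cases (2)--(5). We claim that $v(\theta_1-\theta_2)=0,0,1,4$, respectively. Only case (5) needs proof, and there we argue as in \cite[\S3]{TY}. By \eqref{eq:j}, the $j$-invariant of $A_{\lambda_i}$ is $(16/\theta_i)^2(1-\theta_i)^3$. If $v(\theta_1-\theta_2)>4$, good models of the two curves would have isomorphic reductions. This would give a triple in characteristic $2$. That contradicts Proposition \ref{prop:count} and Lemma \ref{lem:local}(1), because $2$ splits in $k_1$.

It remains to note that in cases (4) and (5) the product has $16h_1h_2/(w_1w_2)$ factors, by Lemma \ref{lem:orbit}.
\end{proof}

\begin{proposition}\label{prop:twoinert}
In case {\rm(1)},
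$$
\ord_2\RR=6\sump_t\Big(\frac{\nu-1}2+\frac13\Big)\rho(t\fp_t^{-1}).
$$
\end{proposition}

\begin{proof}
The only supersingular curve in characteristic $2$ is $A:Y^2+Y=X^3$, and it has $24$ automorphisms. Its point $(0,0)$ of order three lifts uniquely, so its universal deformation is the Deuring normal form $Y^2+uXY+Y=X^3$ (see \cite[\S2.2]{KM}). This has $j$-invariant
$$
J(u)=\frac{u^3(u^3-24)^3}{u^3-27}=1728+\frac{(u^6-36u^3+216)^2}{u^3-27}.
$$
We compare the parameters $\lambda$ and $u$ through $j$.

Let $j_i$ run over the $h_i$ singular moduli of discriminant $d_i$. By Lemma \ref{lem:orbit}, the conjugates of $\lambda(\tau_i)$ are all the $\lambda$ lying over some $j_i$. Let $U_i$ be the set of all $u\in\C_p$ lying over some $j_i$. The maps $\lambda\mapsto j$ and $u\mapsto J(u)$ are unramified away from $j=0,1728,\infty$, and have ramification index $3$ at each point over $0$. (For $J$, the two expressions above and the Riemann--Hurwitz formula show this.) So there are $12/w_i$ values of $\lambda$ and $24/w_i$ values of $u$ over $j_i$, and
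\begin{align*}
\lambda^2(1-\lambda)^2\big(j(A_\lambda)-j_i\big)&=2^8\prod_{\lambda_i\text{ over }j_i}(\lambda-\lambda_i)^{w_i/2},\\
(u^3-27)\big(J(u)-j_i\big)&=\prod_{u_i\text{ over }j_i}(u-u_i)^{w_i/2}.
\end{align*}
By Theorem \ref{thm:unit}, $\lambda_i$ and $1-\lambda_i$ are units, so $v(j_i)>0$ by \eqref{eq:j}. The second polynomial therefore reduces to $u^{12}$, and $v(u_i)>0$ for all $u_i\in U_i$. Now take $i=2$, substitute $\lambda=\lambda_1$ and $u=u_1$, and sum the valuations over all choices. We obtain
\begin{equation}\label{eq:compare}
\ord_2\RR=\frac{24}{w_1w_2}\sum_{j_1,j_2}\big(v(j_1-j_2)-8\big)=\frac12\sum_{U_1\times U_2}\Big(v(u_1-u_2)-\frac23\Big).
\end{equation}

The set $U_i$ parametrizes the lifts of $A$ with CM by $\Z[\tau_i]$. By Lemma \ref{lem:lift}, sending $x_i$ to the root of $g_{x_i}$ maps the CM structures of discriminant $d_i$ on $A$ two-to-one onto $U_i$. So each point of $U_1\times U_2$ comes from $4$ pairs $(x_1,x_2)$. By Proposition \ref{prop:count} and \eqref{eq:rho}, there are $2\rho(t\fp_t)$ isomorphism classes of triples of type $t$, and each consists of $24/2=12$ pairs. Proposition \ref{prop:mult} now turns \eqref{eq:compare} into
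$$
\ord_2\RR=\frac12\cdot\frac{12}4\sum_t2\rho(t\fp_t)\Big(\frac{1+\nu}2-\frac23\Big).
$$
Here $\rho(t\fp_t)=\rho(t\fp_t^{-1})$, because $\fp_t$ is inert in $E$ and divides $t$. The substitution $m\mapsto-m$ preserves the summand and, as $m$ is odd, changes the parity of $c(t)$. So $\sum_t=2\sum'_t$, and the proposition follows.
\end{proof}

{\bf Proof of Theorem \ref{thm:main}}: We check that $\ord_p\RR$ is the coefficient of $\log p$ on the right side, for each prime $p$. Let $\fa_t=t\fp_t^{-2}$ in cases (1) and (5), and $\fa_t=t\OO_F$ otherwise. We consider only $t$ with $c(t)$ even.

Let $p$ be odd. By \eqref{eq:rho} and the discussion before it, the coefficient of $\log p$ in $\Phi(\fa_t)$ is zero unless $\Diff(t)=\{p\}$, and then it is
$$
\rho_2(t)\cdot\frac{1+\ord_pN}2\prod_{\ell\ne2,p}r_\ell(t).
$$
Here $\rho_2(t)$ is the value of $\rho$ on the part of $\fa_t$ above $2$. In case (1), $\nu$ is even and positive, so $\rho_2(t)=\rho(\fp_t^{\nu-2})=1$. In case (5), $\rho_2(t)=\rho(\fp_t^{\nu-2})=\nu-1$. In the other cases $\rho_2(t)=r_2(t)$, which is given by Lemma \ref{lem:local} and \eqref{eq:nu}. With Lemma \ref{lem:kappa} we get the following table.

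\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
case & (1) & (2) & (3) & (4) & (5)\\
\hline
$2\kappa(t)/\delta(d_2)$ & $6$ & $1$ & $2$ & $1$ & $2(\nu-1)$\\
\hline
$\rho_2(t)$ & $1$ & $1$ & $1$ & $2$ & $\nu-1$\\
\hline
\end{tabular}
\end{center}

\noindent The first row is the second multiplied by $6,1,2,\frac12,2$, which are the constants in the theorem. So Proposition \ref{prop:odd} gives the claim for odd $p$.

Let $p=2$. In case (1), the prime above $2$ other than $\fp_t$ does not divide $t$ and contributes nothing, so the claim is Proposition \ref{prop:twoinert}. In case (2), $t$ is prime to $2$ by \eqref{eq:nu}. In cases (3)--(5), the primes of $F$ above $2$ split in $E$. So in cases (2)--(5) the sums $\Phi(\fa_t)$ contain no term in $\log2$, and the claim is Proposition \ref{prop:two}. \qed

\begin{remark}
In case (1), the count in the proof of Proposition \ref{prop:twoinert} also gives
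$$
\sump_t\rho(t\fp_t^{-1})=\frac{|U_1||U_2|}{12}=\frac{48h_1h_2}{w_1w_2}.
$$
Conjecture 6.1 of \cite{YYY} predicts that this sum is divisible by $3$. It therefore holds whenever $d_1,d_2\ne-3$. Some restriction is necessary, since the sum is $4$ for $(d_1,d_2)=(-3,-11)$.
\end{remark}

\section{Appendix: Examples}

Write $\theta=X(1-X)$. For $d=-3,-7,-8,-15,-19$, the minimal polynomials of $\lambda_0$ are, up to sign,
$$
1-\theta,\quad 16-\theta,\quad X^2+4X-4,\quad \theta^2-752\theta+256,\quad(1-\theta)^3+3456\,\theta^2.
$$
In each row below, Theorem \ref{thm:main} and the resultant of the two polynomials give the same value of $|\RR|$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
case & $(d_1,d_2)$ & $m$ with $c(t)$ even & $N$ & $|\RR|$\\
\hline
(1) & $(-3,-19)$ & $-1,3,-5,7$ & $14,12,8,2$ & $2^{14}\,3^6$\\
(2) & $(-3,-8)$ & $2,-2$ & $5,5$ & $5^2$\\
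(3) & $(-7,-3)$ & $1,-3$ & $5,3$ & $3^2\,5^2$\\
(4) & $(-7,-8)$ & $0,4,-4$ & $14,10,10$ & $2^2\,5^2\,7$\\
(5) & $(-7,-15)$ & $-1,3,-5,7,-9$ & $26,24,20,14,6$ & $2^{16}\,3^4\,5^2$\\
\hline
\end{tabular}
\end{center}

\end{document}
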